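\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{Failure of the additivity principle \\ for homogeneous open diffusive channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Bodineau--Derrida additivity principle for current fluctuations can fail, even after convexification, in a one-dimensional translation-invariant system with one conserved density and two reservoirs. Given any diffusivity and any mobility that is not constant between the reservoir densities, we find a density-dependent field for which a time-periodic path is cheaper than every mixture of stationary ones. A duality argument for the Hamilton--Jacobi equation of the tilted generator carries the result over to a finite-range exclusion process. When the most favourable densities lie between those of the reservoirs, we also characterize the currents at which the principle holds for all diffusivities.
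\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}. {\footnotesize 60F10, 82C22, 49N20, 35F21}

\section{Introduction}

We consider the long-time fluctuations of the current in a diffusive channel whose typical evolution is
\begin{equation}\label{hydro}
\begin{cases}
\partial_t\rho+\partial_x j=0,\qquad j=-D(\rho)\partial_x\rho+f(\rho) & \text{for } x\in(0,1),\\
\rho(t,0)=a,\qquad \rho(t,1)=b .
\end{cases}
\end{equation}
Here $a,b$ are the densities of two reservoirs, $D$ is the diffusivity, and $f$ is the drift produced by a weak asymmetry in the bulk. None of the coefficients depends on $x$ or $t$. In macroscopic fluctuation theory \cite{MFT}, a pair $(\rho,j)$ that obeys the continuity equation and the boundary conditions has cost per unit time
\begin{equation}\label{cost}
\I(\rho,j)=\frac1T\int_0^T\!\!\int_0^1\frac{\big(j+D(\rho)\partial_x\rho-f(\rho)\big)^2}{4\chi(\rho)}\,dx\,dt ,
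\end{equation}
where $\chi$ is the mobility; see \cite{BBMN} for this functional with three independent coefficients. Let $\Phi(J)$ be the least cost of sustaining a mean current $J$ over a long time, and let $U(J)$ be the least cost among stationary pairs (see Definition \ref{cycle}). The \emph{additivity principle} of T.~Bodineau and B.~Derrida \cite{BD04} asserts that $\Phi=U$. It reduces the computation of current statistics to an ordinary differential equation.

L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim \cite{B05,B06} observed that
\[
\Phi\le U^{**}\le U ,
\]
where $U^{**}$ is the convex envelope of $U$. They gave sufficient conditions for $\Phi=U$, and an example with $U^{**}<U$. The latter inequality describes the coexistence of stationary profiles, each held for a fraction of the time. By contrast, $\Phi<U^{**}$ means that no mixture of stationary profiles is optimal. Our purpose is to show that this can happen for \eqref{hydro}.

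The known picture depends on the boundary conditions. On a ring, travelling waves can be cheaper than all stationary profiles \cite{BD05,B06}; see \cite{BGL} for the corresponding large deviation principle and \cite{Hur} for a review. For open channels, simulations of the Kipnis--Marchioro--Presutti model agree with the additivity principle \cite{HG}. The phase transitions found by Y.~Baek, Y.~Kafri and V.~Lecomte \cite{BKL17,BKL18} take place between stationary profiles. O.~Shpielberg and E.~Akkermans \cite{SA} derived a criterion for the instability of a stationary profile under time-dependent perturbations. Numerical evidence of such an instability was reported in \cite{SDA}, where the lack of an analytically tractable example is pointed out. To our knowledge, $\Phi<U^{**}$ has not been proved for any system of the form \eqref{hydro}. Note that a proof requires a comparison with all stationary profiles at all currents, which a linear stability analysis does not provide.

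We turn to the statements. Densities range over an interval $S\subset\R$ containing $a$ and $b$. We take $b<a$, the case $a<b$ being obtained by reflection, and we always assume that
\begin{equation}\label{A}\tag{A}
D,\chi,f\in C(S),\qquad D>0\ \text{ and }\ \chi\ge0\ \text{ on } S,\qquad \chi>0\ \text{ on } [b,a].
\end{equation}
The first result says that a suitable homogeneous field breaks the principle for almost any choice of $D$ and $\chi$.

\begin{thm}\label{main}
Suppose that
\begin{itemize}
\item $D$ and $\chi$ satisfy \eqref{A},
\item $\chi$ is not constant on $[b,a]$.
\end{itemize}

{\bf a)} There is a bounded function $E\in C^\infty(\R)$ such that, for the drift $f=\chi E$,
\begin{equation}\label{fail}
\Phi<U^{**}\qquad\text{on a non-empty open interval of currents.}
\end{equation}

{\bf b)} If $S$ is compact, then \eqref{fail} holds for every drift in a neighbourhood of $\chi E$ in $C(S)$.
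\end{thm}

This covers the diffusivity and mobility of the simple exclusion, zero range and Kipnis--Marchioro--Presutti models, with arbitrary distinct reservoir densities.

\medskip

The second result concerns a particle system, and does not presuppose macroscopic fluctuation theory. Let $0<b<a<1$, $n\in\mathbb N$ and $E\in C^\infty([0,1])$. A configuration is $\eta=(\eta_1,\dots,\eta_{N-1})\in\{0,1\}^{N-1}$, and we set $\eta_0=a$, $\eta_N=b$. For $0\le k\le N-1$, let
\[
A_k(\eta)=E\Big(\frac{\eta_{k+2}+\dots+\eta_{k+n+1}}{n}\Big)\quad\text{if } k+n+1\le N-1,\qquad A_k=0\quad\text{otherwise}.
\]
A particle crosses the bond $(k,k+1)$ to the right at rate $N^2c_k^+$ and to the left at rate $N^2c_k^-$, where
\begin{equation}\label{rates}
c_k^+=\eta_k(1-\eta_{k+1})\,e^{A_k/(2N)},\qquad c_k^-=\eta_{k+1}(1-\eta_k)\,e^{-A_k/(2N)} .
\end{equation}
A crossing of the first or last bond creates or removes a particle. Thus the weak field on a bond depends on the density in $n$ neighbouring sites, with $n$ independent of $N$. Averaging $N(c_k^+-c_k^-)$ and $\frac12(c_k^++c_k^-)$ in local equilibrium gives the transport coefficients on $S=[0,1]$:
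\begin{equation}\label{coef}
D=1,\qquad \chi(r)=r(1-r),\qquad f=\chi E_n,\qquad E_n(r)=\sum_{l=0}^n\binom nl r^l(1-r)^{n-l}E(l/n).
\end{equation}
Let $Q_t$ be the net number of crossings to the right up to time $t$, averaged over the $N$ bonds, and let
\[
\mu_N(\lambda)=\lim_{t\to\infty}\frac1{Nt}\log\mathbb E\big[e^{\lambda Q_t}\big].
\]
With or without convexification, the additivity principle predicts that $\mu_N(\lambda)\to\sup_q\{\lambda q-U(q)\}$ as $N\to\infty$.

\begin{thm}\label{micro}
For all $0<b<a<1$ there exist $E\in C^\infty([0,1])$, $\lambda>0$ and $n_0$ such that, for every $n\ge n_0$,
\[
\liminf_{N\to\infty}\mu_N(\lambda)>\sup_{q\in\R}\{\lambda q-U(q)\},
\]
where $U$ is computed from the coefficients \eqref{coef}.
\end{thm}

\medskip

In the last result we fix $\chi$ and $f$, and ask when the principle holds for every $D$. The answer is expressed through the Hamiltonian
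\[
H(r,y)=\chi(r)y^2+f(r)y .
\]
For compact $S$ and $p\in\R$, let $\M_p$ be the set of maximum points of $H(\cdot,p)$ on $S$, and let
\[
\cJ_p=\{f(r)+2p\chi(r):\ r\in\M_p\}.
\]
The convex hull of $\cJ_p$ is the subdifferential at $p$ of the convex superlinear function $\max_{r\in S}H(r,\cdot)$. Hence every current belongs to one of these convex hulls.

\begin{thm}\label{crit}
Suppose that
\begin{itemize}
\item $S$ is compact, and $\chi,f$ satisfy \eqref{A},
\item $J$ lies in the convex hull of $\cJ_p$, for some $p$ with $\M_p\subset(b,a)$.
\end{itemize}

{\bf a)} If $J\in\cJ_p$, then $\Phi(J)=U^{**}(J)=U(J)$ for every continuous $D>0$.

{\bf b)} If $J\notin\cJ_p$, then $\Phi(J)<U^{**}(J)$ for some smooth $D>0$.
\end{thm}

We stress that in all our counterexamples the field $f/\chi$ depends on the density. For a constant field we give no counterexample. In that case Theorem \ref{crit} proves the additivity principle in a range of currents (Remark \ref{constfield}), and the remaining currents are not treated here.

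\medskip

Section \ref{basic} explains the mechanism and collects the elementary inequalities that we need. Theorems \ref{main}, \ref{micro} and \ref{crit} are proved in Sections \ref{sfail}, \ref{smicro} and \ref{scrit} respectively. The appendix contains an identity for product measures.

\section{Heuristics, admissible paths and basic inequalities}\label{basic}

\subsection{Heuristic description of the cycle}

Write $L(r,q)=(q-f(r))^2/(4\chi(r))$ for the cost per unit length of a flat piece of profile, or \emph{plateau}, with density $r$ and current $q$. Suppose that at a current $J$ the minimum of $L(\cdot,J)$ is attained at three densities $r_1>r_2>r_3$, and that $f$ is very negative between them. A decreasing profile can then pass from one plateau to the next through a thin front that costs almost nothing. The positions $\xi_1,\xi_2$ of the two inner fronts are thus free parameters.

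Now let these fronts move slowly, keeping the current in the third plateau equal to $J$. By conservation of mass, the currents in the first two plateaus change by amounts linear in $\dot\xi_1,\dot\xi_2$. With $p_i=\partial_qL(r_i,J)$, the first order change in the cost of a closed loop is
\[
(p_1-p_2)(r_2-r_3)\oint\xi_1\,d\xi_2 .
\]
If $\chi(r_1)\ne\chi(r_2)$, then $p_1\neq p_2$, and this quantity is negative for one orientation of the loop. It is a geometric term of the kind that appears in stochastic pumps \cite{SN}.

This alone does not give $\Phi<U^{**}$, because a mixture of stationary profiles can also profit from $p_1\neq p_2$. To do so, however, it must change the current in the whole channel. We therefore let the plateaus occupy a short interval, and fill the rest with a sloping layer in which a change of current is expensive. The moving fronts vary the current locally and leave this layer at rest.

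\subsection{Admissible paths}

Set
\[
F(r,q,y)=qy-H(r,y),\qquad L(r,q)=\sup_{y\in\R}F(r,q,y)\in[0,\infty].
\]
The integrand in \eqref{cost} is understood as $L(\rho,j+D(\rho)\partial_x\rho)$, which makes sense also where $\chi$ vanishes. If $\chi(r)>0$, then for every $y$
\begin{equation}\label{square}
L(r,q)=F(r,q,y)+\frac{(q-f(r)-2\chi(r)y)^2}{4\chi(r)} .
\end{equation}

\begin{defn}\label{cycle}
\begin{itemize}
\item[{\it i)}] A \emph{cycle} is a pair of functions on $\R\times[0,1]$ with a common period $T>0$ in time, such that $\rho$ is Lipschitz with values in $S$, $j$ is bounded and measurable, $\rho(t,0)=a$, $\rho(t,1)=b$, and $\partial_t\rho+\partial_xj=0$ in the sense of distributions. We write $\langle\cdot\rangle$ for the time average over a period. The \emph{mean current} is $\langle\int_0^1j\,dx\rangle$, and $\Phi(J)$ is the infimum of $\I$ over all cycles with mean current $J$.
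\item[{\it ii)}] $U(J)$ is the infimum of $\int_0^1L(\rho,J+D(\rho)\rho')\,dx$ over all absolutely continuous $\rho:[0,1]\to S$ with $\rho(0)=a$, $\rho(1)=b$.
\end{itemize}
\end{defn}

\begin{rem}
In \cite{B06}, $\Phi$ is defined as the limit as $T\to\infty$ of the least cost of paths with a prescribed initial profile, and the limit does not depend on that profile. Repeating a cycle shows that this limit is at most the cost of the cycle. Our counterexamples therefore apply to that definition as well.
\end{rem}

For a cycle, $\partial_xj=-\partial_t\rho$ is bounded, so we may take $j(t,\cdot)$ to be Lipschitz uniformly in $t$. By periodicity $\langle j(\cdot,x)\rangle$ does not depend on $x$, and it equals the mean current.

\subsection{Lower bounds by duality}

If $\varphi$ is a bounded Borel function with primitive $\Psi$ and $\rho$ is absolutely continuous, then $\Psi(\rho)'=\varphi(\rho)\rho'$ almost everywhere. In particular, every admissible profile satisfies
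\begin{equation}\label{chain}
\int_0^1\varphi(\rho)\,\partial_x\rho\,dx=-\int_b^a\varphi\,dr .
\end{equation}

\begin{lemma}\label{dual}
Let $q,e\in\R$, and let $y:S\to\R$ be a bounded Borel function with $F(r,q,y(r))\ge e$ for all $r\in S$. Then
\[
U(q)\ge e-\int_b^aDy\,dr .
\]
\end{lemma}

\begin{proof}
We have $L(\rho,q+D(\rho)\rho')\ge F(\rho,q,y(\rho))+(Dy)(\rho)\rho'$. The range of $\rho$ is compact, so $Dy$ is bounded on it. Integrate and use \eqref{chain}.
\end{proof}

\begin{lemma}\label{null}
If $(\rho,j)$ is a cycle with mean current $q$ and $\varphi$ is bounded and Borel, then
\[
\Big\langle\int_0^1j\,\varphi(\rho)\,\partial_x\rho\,dx\Big\rangle=-q\int_b^a\varphi\,dr .
\]
\end{lemma}

\begin{proof}
Integration by parts turns the inner integral into
\[
j(t,1)\Psi(b)-j(t,0)\Psi(a)+\int_0^1\Psi(\rho)\,\partial_t\rho\,dx .
\]
The last term is the derivative of a periodic Lipschitz function of $t$, so its average is zero.
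\end{proof}

The next identity tells us how to adjust $y$ when the current changes.

\begin{lemma}\label{alg}
Let $r\in[b,a]$ and $J,e,p\in\R$ satisfy $F(r,J,p)\ge e$. With $\chi,f$ evaluated at $r$, define
\begin{equation}\label{Ry}
R=\sqrt{(J-f)^2-4\chi e},\qquad y_0=\frac{J-f-R}{2\chi},\qquad \theta=\frac{p-y_0}{R}\quad(\theta=0\text{ if }R=0).
\end{equation}
Then $0\le\chi\theta\le1$. If $F(r,J,p)>e$, then $R>0$ and $0<\chi\theta<1$. Moreover, for all $s,z\in\R$,
\begin{equation}\label{algid}
F(r,J+s,y_0+\theta s+z)=e+ps+\theta(1-\chi\theta)s^2+z\big(R+(1-2\chi\theta)s\big)-\chi z^2 .
\end{equation}
\end{lemma}

\begin{proof}
The concave quadratic $F(r,J,\cdot)-e$ is non-negative at $p$. Its roots are therefore real, equal to $y_0$ and $y_0+R/\chi$, and $p$ lies between them, strictly so if $F(r,J,p)>e$. This gives the bounds on $\theta$, and also $y_0+\theta R=p$. Finally,
\[
F(r,J+s,y_0+h)=e+Rh-\chi h^2+s(y_0+h),
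\]
and \eqref{algid} follows with $h=\theta s+z$.
\end{proof}

\section{Failure of the additivity principle}\label{sfail}

In this section we prove Theorem \ref{main}. Let $\chi_-<\chi_+$ be the minimum and maximum of $\chi$ on $[b,a]$. Fix densities
\[
b<c<r_3<r_2<r_1<a\qquad\text{with}\qquad \chi(r_1)\ne\chi(r_2).
\]
Put $\kappa=\int_b^cD\,dr$, and fix $\lambda>0$ with $\lambda\chi_+^2\le\kappa\chi_-$. In particular $\lambda\chi_+<\kappa$. The function $J\mapsto\int_b^cD/(J-\lambda\chi)\,dr$ is continuous on $[\kappa,\infty)$, exceeds $1$ at $\kappa$, and tends to zero at infinity. So we can fix $J>\kappa$ with
\begin{equation}\label{length}
\int_b^c\frac{D}{J-\lambda\chi}\,dr=1 .
\end{equation}
Setting $p=\sqrt{\lambda J/\chi_-}$, we have
\begin{equation}\label{small}
\lambda\chi_+<J,\qquad \lambda\le p,\qquad p\chi_+\le J .
\end{equation}
Throughout the section, constants $C$ and those implied by $O(\cdot)$ may depend on $D$, $\chi$ and the numbers just fixed. They never depend on the drift $f$ or on the parameter $\eps\in(0,1)$ introduced below.

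\subsection{Choice of the drift}

We call $f\in C(S)$ \emph{$\eps$-adapted} if
\begin{align}
\tag{F1}\label{F1}&|f+\lambda\chi|<\eps\quad\text{on }[b,c],\\
\tag{F2}\label{F2}&J-f>2\sqrt{\lambda J\chi}\quad\text{on }[c,a],\qquad J-f(r_i)<2\sqrt{\lambda J\chi(r_i)}+\eps\quad\text{for }i=1,2,3,\\
\tag{F3}\label{F3}&\int_c^a\frac{D}{J-f}\,dr<\eps,\\
\tag{F4}\label{F4}&f+\lambda\chi<\eps\quad\text{and}\quad f+2\lambda\chi<J\quad\text{on }S\setminus(b,a).
\end{align}

\begin{lemma}\label{exist}
For every $\eps\in(0,1)$ there is a bounded $E\in C^\infty(\R)$ such that $\chi E$ is $\eps$-adapted. If $S$ is compact, the $\eps$-adapted drifts form an open subset of $C(S)$.
\end{lemma}

\begin{proof}
Take $E=-\lambda$ on $[b,c]$. To the left of $b$ take $-2\lambda\le E\le-\lambda$, with $E=-2\lambda$ outside a neighbourhood of $b$ on which $\lambda\chi<J$.

The first inequality in \eqref{F2} reads $E<E_*$ on $[c,a]$, where
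\[
E_*=\frac{J-2\sqrt{\lambda J\chi}}{\chi}=-\lambda+\frac{(\sqrt J-\sqrt{\lambda\chi})^2}{\chi}>-\lambda .
\]
On $[c,\infty)$ let $E=-B$, with $B\ge2\lambda$, except on four short subintervals of $[c,a)$. On the first one, which starts at $c$, let $E$ decrease from $-\lambda$ to $-B$. The other three are centred at the points $r_i$. On each of them let $E$ have a bump that stays below $E_*$ and satisfies $E(r_i)>E_*(r_i)-\eps/\chi_+$. Then \eqref{F1}, \eqref{F2} and \eqref{F4} hold.

We have $J-f\ge2\sqrt{\lambda J\chi_-}$ on the four intervals, and $J-f\ge B\chi_-$ on the rest of $[c,a]$. Hence \eqref{F3} holds if $B$ is large and the intervals are short. Openness follows because all the inequalities are strict and are imposed on compact sets.
\end{proof}

\subsection{Estimates on stationary profiles}

\begin{prop}\label{static}
If $f$ is $\eps$-adapted, then
\begin{equation}\label{staticbd}
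U(q)\ge\lambda(q-\kappa)-C\eps\qquad\text{for all }q\in\R .
\end{equation}
\end{prop}

\begin{proof}
For $q\le0$ this follows from $U\ge0$. For $q>0$ we use Lemma \ref{dual} with three choices of $y$.

{\bf Step 1.} By \eqref{F1}, \eqref{F2} and \eqref{F4}, $H(r,2\lambda)=2\lambda(f+2\lambda\chi)\le C$ on $S$. The choice $y\equiv2\lambda$ gives $U(q)\ge2\lambda q-C$. Thus \eqref{staticbd} holds for $q\ge q_1$, where $q_1>J$ does not depend on $\eps$ or $f$.

{\bf Step 2.} Let $J\le q\le q_1$. On $S\setminus[c,a]$ take $y=\lambda$. There $F(r,q,\lambda)\ge\lambda q-\lambda\eps$, by \eqref{F1} and \eqref{F4}. On $[c,a]$, \eqref{F2} and $\lambda\chi<J$ give
\[
q-f\ge2\sqrt{\lambda\chi}\,\sqrt J+(\sqrt q-\sqrt J)(\sqrt q+\sqrt J)\ge2\sqrt{\lambda\chi q}.
\]
Taking $y=2\lambda q/(q-f)$ on this interval, we obtain
\begin{equation}\label{block}
F(r,q,y)=2\lambda q-\frac{4\chi\lambda^2q^2}{(q-f)^2}\ge\lambda q,\qquad \int_c^aDy\,dr\le2\lambda q_1\eps,
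\end{equation}
the second inequality by \eqref{F3}. Since $\int_b^cDy\,dr=\lambda\kappa$, Lemma \ref{dual} yields \eqref{staticbd}.

{\bf Step 3.} Let $q=J+s$ with $-J\le s\le0$. We construct $y$ such that
\begin{equation}\label{goal3}
F(r,q,y(r))\ge\lambda J+ps-C\eps\qquad\text{on }S .
\end{equation}
On $S\setminus[b,a]$ take $y=\lambda$, and use \eqref{F4} and $\lambda\le p$. On $[c,a]$ take $y=2\lambda J/(J-f)$. By \eqref{F2}, $0<y\le\sqrt{\lambda J/\chi}\le p$. Hence \eqref{block} at the current $J$ gives
\[
F(r,q,y)=F(r,J,y)+ys\ge\lambda J+ps,\qquad\int_c^aDy\,dr\le C\eps .
\]
On $[b,c)$ take
\[
y=\lambda+\frac{p-\lambda}{J-\lambda\chi}\,s .
\]
Suppose first that $f=-\lambda\chi$ there. Then $F(r,J,p)-\lambda J=(p-\lambda)(J-p\chi)\ge0$ by \eqref{small}. Lemma \ref{alg} applies with $e=\lambda J$, and gives $R=J-\lambda\chi$, $y_0=\lambda$ and $y=y_0+\theta s$. By \eqref{algid}, $F(r,q,y)\ge\lambda J+ps$. Since $|y|\le C$, passing to any $f$ that satisfies \eqref{F1} changes $F$ by at most $C\eps$. This proves \eqref{goal3}.

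By \eqref{length}, $\int_b^cDy\,dr=\lambda\kappa+(p-\lambda)s$. Lemma \ref{dual} now gives
\[
U(q)\ge\lambda J+ps-\lambda\kappa-(p-\lambda)s-C\eps=\lambda(q-\kappa)-C\eps .\qedhere
\]
\end{proof}

\subsection{Construction of the cycle}

Set
\[
p_i=\sqrt{\lambda J/\chi(r_i)},\qquad d_1=r_1-r_2,\qquad d_2=r_2-r_3,\qquad \gamma=\tfrac12|p_1-p_2|\,d_2>0 .
\]

\begin{prop}\label{dynamic}
Let $\eps\le1/400$ and let $f$ be $\eps$-adapted. There is a cycle with mean current $J$ and density in $[b,a]$ such that
\begin{equation}\label{dynbd}
\I(\rho,j)\le\lambda(J-\kappa)-\gamma\eps^{3/4}+C\eps .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} We first define the path. Put $\beta=\eps^{1/4}$ and
\[
\xi_1(t)=-\sgn(p_1-p_2)\,\beta^2\cos(t/\beta),\qquad \xi_2(t)=\beta^2\sin(t/\beta).
\]
The plateau at density $r_i$ will have length $\ell_i(t)>0$, where
\[
\ell_1=3\beta^2+\xi_1,\qquad \ell_2=3\beta^2+\xi_2-\xi_1,\qquad \ell_3=3\beta^2-\xi_2 .
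\]
Write $r_0=a$ and $r_4=c$. For $i=0,\dots,3$, let $\omega_i$ be the front that decreases from $r_i$ to $r_{i+1}$ according to
\begin{equation}\label{front}
D(\omega_i)\omega_i'=f(\omega_i)-J .
\end{equation}
By \eqref{F3}, the four fronts have total length $\ell_0=\int_c^aD/(J-f)\,dr<\eps$. Fronts and plateaus together have the constant length $\delta=\ell_0+9\beta^2\le10\beta^2\le1/2$.

By \eqref{length}, there is $\sigma\in C^1([0,1])$ with $D(\sigma)\sigma'=\lambda\chi(\sigma)-J$, $\sigma(0)=c$ and $\sigma(1)=b$. Define $\rho(t,\cdot)$ on $[0,\delta]$ by joining, from left to right,
\[
\omega_0,\quad\text{the plateau }r_1,\quad\omega_1,\quad\text{the plateau }r_2,\quad\omega_2,\quad\text{the plateau }r_3,\quad\omega_3 ,
\]
and set $\rho(t,x)=\sigma\big(\frac{x-\delta}{1-\delta}\big)$ on $[\delta,1]$. This function is Lipschitz and has period $2\pi\beta$ in time. The fronts $\omega_1,\omega_2$ move with velocities $\dot\xi_1,\dot\xi_2$, and $\partial_t\rho=0$ elsewhere. Let
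\[
j=J+\sum_{i=1}^2\dot\xi_i\,\min\{(\rho-r_{i+1})_+,\,d_i\}.
\]
This current is Lipschitz. On $\omega_i$, $i=1,2$, it satisfies $\partial_xj=\dot\xi_i\,\partial_x\rho=-\partial_t\rho$, and elsewhere $\partial_xj=0$. So $(\rho,j)$ is a cycle. Its mean current is $J$, because $j=J$ on $[\delta,1]$.

{\bf Step 2.} We estimate the cost of each part of the profile. On the fronts, \eqref{front} gives $j+D\partial_x\rho-f=j-J=O(\beta)$. They contribute at most $C\eps$.

On $[\delta,1]$, use \eqref{square} with $y=\lambda$. By \eqref{F1} we have $H(\rho,\lambda)=O(\eps)$ and
\[
J+D\partial_x\rho-f-2\lambda\chi=-\frac{\delta}{1-\delta}(J-\lambda\chi)+O(\eps)=O(\beta^2).
\]
Therefore
\begin{equation}\label{layercost}
\int_\delta^1L(\rho,J+D\partial_x\rho)\,dx=\lambda\int_\delta^1(J+D\partial_x\rho)\,dx+O(\eps)=\lambda J(1-\delta)-\lambda\kappa+O(\eps).
\end{equation}

On the $i$-th plateau $j=J+v_i$, where
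\[
v_1=d_1\dot\xi_1+d_2\dot\xi_2,\qquad v_2=d_2\dot\xi_2,\qquad v_3=0 .
\]
Since $v_i=O(\beta)$, \eqref{F2} gives $L(r_i,J+v_i)=\lambda J+p_iv_i+O(\beta^2)$. The averages of $\dot\xi_i$ and of $\xi_i\dot\xi_i$ vanish, so
\begin{equation}\label{platcost}
\begin{aligned}
\Big\langle\sum_{i=1}^3\ell_i\,L(r_i,J+v_i)\Big\rangle&=9\beta^2\lambda J+(p_1-p_2)\,d_2\,\langle\xi_1\dot\xi_2\rangle+O(\beta^4)\\
&=9\beta^2\lambda J-\gamma\beta^3+O(\eps).
\end{aligned}
\end{equation}
Adding \eqref{layercost}, \eqref{platcost} and the cost of the fronts, and using $9\beta^2\le\delta$, we obtain \eqref{dynbd}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $C_0$ be the larger of the constants in \eqref{staticbd} and \eqref{dynbd}. Fix $\eps\le1/400$ so small that
\begin{equation}\label{gap}
\gamma_0:=\gamma\eps^{3/4}-2C_0\eps>0 .
\end{equation}
By Lemma \ref{exist}, both parts of the theorem follow once \eqref{fail} is proved for every $\eps$-adapted drift.

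The lower bound in \eqref{staticbd} is affine in $q$, so it holds also for $U^{**}$. Let $(\rho,j)$ be the cycle of Proposition \ref{dynamic}. For $s\in\R$, the pair $(\rho,j+s)$ is a cycle with mean current $J+s$. Hence
\[
U^{**}(J+s)-\Phi(J+s)\ge\lambda(J+s-\kappa)-C_0\eps-\I(\rho,j+s).
\]
The right-hand side is continuous in $s$, and is at least $\gamma_0$ at $s=0$. It is therefore positive for small $|s|$. \qed

\section{The exclusion process}\label{smicro}

We now prove Theorem \ref{micro}. In this section $\I$ and $U$ refer to the coefficients \eqref{coef}.

The logarithm of the principal eigenfunction of the tilted generator solves a discrete Hamilton--Jacobi equation with a convex Hamiltonian. We test this equation against a time-periodic family of measures, and use Fenchel's inequality with a flow that transports them. This is the duality behind the adjoint method of L.~C.~Evans \cite{Evans}, applied to a non-optimal control as in \cite[Section 3.3]{CG}. For Markov chains it corresponds to the variational formulas in terms of measures and flows, see \cite{BFG}. Here the measures are products, and Lemma \ref{product} provides an exact flow for them, so that no hydrodynamic limit is needed.

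\begin{prop}\label{lower}
Let $(\rho,j)$ be a cycle with mean current $J$ and density in $[b,a]$. For every $\lambda\in\R$,
\[
\liminf_{N\to\infty}\mu_N(\lambda)\ge\lambda J-\I(\rho,j)-\frac{\Lip(E)^2}{64\,n}.
\]
\end{prop}

\begin{proof}
Constants in this proof do not depend on $N$, on $t$ or on the site.

{\bf Step 1.} For a function $u$ of the configuration and $1\le k\le N-2$, let
\[
\nabla_ku=u|_{\eta_k=0,\,\eta_{k+1}=1}-u|_{\eta_k=1,\,\eta_{k+1}=0}.
\]
At the boundary let $\nabla_0u=u|_{\eta_1=1}-u|_{\eta_1=0}$ and $\nabla_{N-1}u=u|_{\eta_{N-1}=0}-u|_{\eta_{N-1}=1}$. A crossing of the bond $k$ to the right changes $u$ by $\nabla_ku$, and a crossing to the left changes it by $-\nabla_ku$. Neither $\nabla_ku$ nor $A_k$ depends on $\eta_k,\eta_{k+1}$.

The chain is finite and irreducible. By the Perron--Frobenius theorem, $N\mu_N(\lambda)$ is the principal eigenvalue of the tilted generator, with a positive eigenfunction $e^u$. Writing $z_k=\lambda+N\nabla_ku$, the eigenvalue equation reads
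\begin{equation}\label{HJ}
\mu_N(\lambda)=N\sum_{k=0}^{N-1}\Big[c_k^+\big(e^{z_k/N}-1\big)+c_k^-\big(e^{-z_k/N}-1\big)\Big]\qquad\text{at every configuration.}
\end{equation}

{\bf Step 2.} Set $\rho_0=a$, $\rho_N=b$, $j_N=0$, and
\[
\rho_i(t)=N\int_{(i-1/2)/N}^{(i+1/2)/N}\rho(t,x)\,dx\quad(1\le i\le N-1),\qquad j_k(t)=j\Big(t,\frac{k+1/2}{N}\Big)\quad(0\le k\le N-1).
\]
Then $\dot\rho_i=N(j_{i-1}-j_i)$ for $1\le i\le N-1$ and almost every $t$. Moreover $|\rho_{k+1}-\rho_k|\le C/N$ and $\sum_{i=1}^N|j_{i-1}-j_i|\le C$.

Let $\nu_t$ be the product of the Bernoulli measures with means $\rho_1(t),\dots,\rho_{N-1}(t)$, and let $w_i$, $\Gamma_{k,i}$ be as in Lemma \ref{product}. Define
\[
K_k=\sum_{i=k+1}^N(j_{i-1}-j_i)\,\Gamma_{k,i}.
\]
The derivative of $\nu_t(u)$ with respect to $\rho_i$ is $\nu_t(w_iu)$, and $w_N=0$. Hence Lemma \ref{product} gives
\begin{equation}\label{flow}
\frac1N\frac{d}{dt}\nu_t(u)=\sum_{i=1}^N(j_{i-1}-j_i)\,\nu_t(w_iu)=\sum_{k=0}^{N-1}\nu_t(K_k\nabla_ku).
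\end{equation}
Each $\Gamma_{k,i}$ is a product of at most $N$ independent factors with mean one, all of the form $1+O(1/N)$. It is therefore bounded by $C$, has mean one, and has variance at most $(1+C/N^2)^N-1\le C'/N$. It follows that
\begin{equation}\label{Kbd}
|K_k|\le C,\qquad \nu_t(K_k)=j_k,\qquad \nu_t\big((K_k-j_k)^2\big)\le C/N .
\end{equation}

{\bf Step 3.} Integrate \eqref{HJ} against $\nu_t$. In the $k$-th term we may first average over $\eta_k,\eta_{k+1}$, which replaces $c_k^\pm$ by
\[
\alpha_k^+=\rho_k(1-\rho_{k+1})e^{A_k/(2N)},\qquad \alpha_k^-=\rho_{k+1}(1-\rho_k)e^{-A_k/(2N)} .
\]
Put $v_k=N(\alpha_k^+-\alpha_k^-)$ and $\chi_k=\min\{\alpha_k^+,\alpha_k^-\}>0$. The function $\psi(s)=e^s-1-s$ is non-negative and satisfies $\psi(s)+\psi(-s)\ge s^2$. So, for every $z\in\R$,
\[
N^2\big[\alpha_k^+(e^{z/N}-1)+\alpha_k^-(e^{-z/N}-1)\big]\ge v_kz+\chi_kz^2\ge K_kz-\frac{(K_k-v_k)^2}{4\chi_k}.
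\]
We apply this with $z=z_k$ and use \eqref{flow} to get
\[
\mu_N(\lambda)\ge\frac1N\sum_{k=0}^{N-1}\Big[\lambda j_k-\nu_t\Big(\frac{(K_k-v_k)^2}{4\chi_k}\Big)\Big]+\frac1N\frac{d}{dt}\nu_t(u).
\]
The last term has zero average over a period. Therefore
\begin{equation}\label{finiteN}
\mu_N(\lambda)\ge\Big\langle\frac1N\sum_{k=0}^{N-1}\Big[\lambda j_k-\nu_t\Big(\frac{(K_k-v_k)^2}{4\chi_k}\Big)\Big]\Big\rangle .
\end{equation}

{\bf Step 4.} It remains to let $N\to\infty$. We have
\[
v_k=-N(\rho_{k+1}-\rho_k)+\chi(\rho_k)A_k+O(1/N),\qquad \chi_k=\chi(\rho_k)+O(1/N),
\]
so the summands in \eqref{finiteN} are uniformly bounded. Let $x\in(0,1)$ be a point where $\rho(t,\cdot)$ is differentiable, and let $k=\lfloor Nx\rfloor$. Then $j_k\to j(t,x)$ and $N(\rho_{k+1}-\rho_k)\to\partial_x\rho(t,x)$. The law of $A_k$ converges to that of $E(Z/n)$, where $Z$ is binomial with parameters $n$ and $\rho(t,x)$. This variable has mean $E_n(\rho)$ and variance $V\le\Lip(E)^2/(4n)$. By \eqref{Kbd},
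\[
\nu_t\Big(\frac{(K_k-v_k)^2}{4\chi_k}\Big)\longrightarrow\frac{\big(j+\partial_x\rho-\chi(\rho)E_n(\rho)\big)^2}{4\chi(\rho)}+\frac{\chi(\rho)}4\,V .
\]
Since $\chi\le1/4$, the claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{micro}]
Apply Section \ref{sfail} with $S=[0,1]$, $D=1$ and $\chi(r)=r(1-r)$. Fix $\eps$ as in \eqref{gap}, and let $E$ be given by Lemma \ref{exist}. The Bernstein polynomials $E_n$ converge to $E$ uniformly on $[0,1]$, so $\chi E_n$ is $\eps$-adapted for all large $n$. For such $n$, Proposition \ref{static} gives
\[
\sup_q\{\lambda q-U(q)\}\le\lambda\kappa+C_0\eps ,
\]
while Propositions \ref{dynamic} and \ref{lower} give
\[
\liminf_{N\to\infty}\mu_N(\lambda)\ge\lambda\kappa+\gamma\eps^{3/4}-C_0\eps-\frac{\Lip(E)^2}{64\,n}.
\]
The second right-hand side exceeds the first by $\gamma_0-\Lip(E)^2/(64n)$, which is positive for large $n$.
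\end{proof}

\section{A criterion valid for all diffusivities}\label{scrit}

Here we work under the assumptions of Theorem \ref{crit}. Set $e_*=pJ-\max_SH(\cdot,p)$, so that
\begin{equation}\label{pivot}
F(r,J,p)\ge e_*\quad\text{on }S,\qquad\text{with equality exactly on }\M_p .
\end{equation}
For $e\le e_*$ and $r\in[b,a]$, let $R$, $y_0$, $\theta$ be given by \eqref{Ry}. They are bounded Borel functions of $r$. We will use stationary profiles that solve $D(\rho)\rho'=-R(\rho)$, which is the first integral of the stationary problem found in \cite{BD04}, written for a general drift. Along such a profile, \eqref{square} with $y=y_0$ gives
\begin{equation}\label{exact}
L(\rho,J+D(\rho)\rho')=e+(Dy_0)(\rho)\,\rho' .
\end{equation}

\subsection{Proof of Theorem \ref{crit}}

\begin{proof}[Proof of part a)]
Let $r_*\in\M_p$ satisfy $J=f(r_*)+2p\chi(r_*)$. When $e=e_*$ we have $R(r_*)=0$. The length $\Lambda(e)=\int_b^aD/R\,dr$ is continuous and increasing for $e<e_*$. It tends to $0$ as $e\to-\infty$, and to $\Lambda(e_*)\in(0,\infty]$ as $e\uparrow e_*$.

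If $\Lambda(e_*)>1$, choose $e$ with $\Lambda(e)=1$. Otherwise take $e=e_*$. The inverse of $r\mapsto\int_r^aD/R$ is a Lipschitz solution of $D\rho'=-R$ that goes from $a$ to $b$ over a length $\Lambda(e)\le1$. If $\Lambda(e)<1$, insert a plateau at $r_*$ to make the length equal to one. By \eqref{exact}, the resulting profile has cost
\[
I_0=e-\int_b^aDy_0\,dr .
\]
Thus $\Phi(J)\le I_0$ and $U(J)\le I_0$.

Extend $y_0$ by $p$ and $\theta$ by $0$ outside $[b,a]$. By \eqref{algid} and \eqref{pivot},
\begin{equation}\label{calib}
F(r,J+s,y_0+\theta s)\ge e+ps\qquad\text{for all }r\in S,\ s\in\R .
\end{equation}
For any cycle, we take $s=j-J$ at each point and obtain
\[
L(\rho,j+D\partial_x\rho)\ge e+p(j-J)+\big(y_0(\rho)+\theta(\rho)(j-J)\big)D(\rho)\,\partial_x\rho .
\]
Averaging this with \eqref{chain} and Lemma \ref{null}, we find
\[
\Phi(q)\ge I_0+\Big(p-\int_b^aD\theta\,dr\Big)(q-J)\qquad\text{for all }q .
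\]
By \eqref{calib} and Lemma \ref{dual}, the same affine function lies below $U$, hence below $U^{**}$. At $q=J$ this gives $\Phi(J)=U^{**}(J)=U(J)=I_0$.
\end{proof}

For part b) we place a train of travelling waves, as on the ring \cite{BD05,B06}, next to a stationary layer.

\begin{proof}[Proof of part b)]
Take $e=e_*$, and fix $c$ with $b<c<\min\M_p$. By \eqref{pivot} and Lemma \ref{alg}, the functions $R$ and $\theta(1-\chi\theta)$ are continuous and positive on $[b,c]$. Define $D_0>0$, $I_0$ and $\lambda$ by
\[
D_0\int_b^c\frac{dr}{R}=\frac12,\qquad I_0=e-D_0\int_b^cy_0\,dr,\qquad \lambda=p-D_0\int_b^c\theta\,dr .
\]
For small $\eps>0$, let $D=D_\eps$ be smooth and non-increasing, equal to $D_0$ for $r\le c$ and to $\eps$ for $r\ge c+\eps$. Note that $\int_c^aD\,dr\le C\eps$.

{\bf Step 1.} We show that there is $\gamma>0$, independent of $\eps$, such that
\begin{equation}\label{strict}
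U(J+s)\ge I_0+\lambda s+\gamma-C\eps\qquad\text{for all }s\in\R .
\end{equation}
First, $L(r,J)>e$ for every $r\in S$. For $r\notin\M_p$ this follows from \eqref{pivot}, and for $r\in\M_p$ it follows from \eqref{square} and $J\notin\cJ_p$. By compactness there are $\tau_0>0$ and a Borel function $y^*$ with finitely many values such that $F(r,J,y^*(r))\ge e+2\tau_0$ on $S$.

Let $|s|\le\delta$. Take $y=y_0+\theta s+3\tau/(2R)$ on $[b,c]$, and $y=y^*$ elsewhere. If $\delta>0$ and $\tau\in(0,\tau_0)$ are small enough, \eqref{algid} and the choice of $y^*$ give $F(r,J+s,y)\ge e+ps+\tau$ on $S$. By Lemma \ref{dual},
\[
U(J+s)\ge I_0+\lambda s+\tau-\tfrac34\tau-C\eps .
\]

Now let $|s|\ge\delta$. Take $y=y_0+\theta s-\tau'$ on $[b,c]$, and $y=p$ elsewhere. If $\tau'>0$ is small enough, then for all such $s$
\[
\theta(1-\chi\theta)s^2\ge\tau'(R+|s|)+\chi\tau'^2\qquad\text{on }[b,c].
\]
So $F(r,J+s,y)\ge e+ps$ on $S$, by \eqref{algid} and \eqref{pivot}. Lemma \ref{dual} gives
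\[
U(J+s)\ge I_0+\lambda s+\tau'D_0(c-b)-C\eps .
\]
The numbers $\delta,\tau,\tau'$ do not depend on $\eps$, so \eqref{strict} follows. In particular $U^{**}(J)\ge I_0+\gamma-C\eps$.

{\bf Step 2.} We construct a cycle, independent of $\eps$, whose cost is close to $I_0$. On $[\frac12,1]$, let $j=J$ and let $\rho$ be the solution of $D_0\rho'=-R(\rho)$ that goes from $c$ to $b$. By \eqref{exact}, this part costs $I_0-e/2$.

Write $J=\vartheta J_1+(1-\vartheta)J_2$, where $0<\vartheta<1$, $J_1\ne J_2$, and $J_i=f(r_i)+2p\chi(r_i)$ with $r_i\in\M_p$. By \eqref{square}, $L(r_i,J_i)=e+p(J_i-J)$. Hence
\begin{equation}\label{mix}
\vartheta L(r_1,J_1)+(1-\vartheta)L(r_2,J_2)=e .
\end{equation}
Let $\sigma:\R\to[0,1]$ be smooth and $1$-periodic with mean $\vartheta$, and let $\Sigma$ be a primitive of $\sigma-\vartheta$. Let $\zeta\in C_c^\infty((0,\frac12))$ take values in $[0,1]$. Let $\bar\rho$ be smooth and non-increasing on $[0,\frac12]$, with $\bar\rho(0)=a$, $\bar\rho(\frac12)=c$, $\bar\rho>c$ on $[0,\frac12)$, and $\bar\rho=\vartheta r_1+(1-\vartheta)r_2$ on the support of $\zeta$. On $[0,\frac12]$ set
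\[
\rho=\bar\rho+\partial_xh,\qquad j=J-\partial_th,\qquad h(t,x)=\frac{\zeta(x)}{m}\,\Sigma\big(m(r_1-r_2)x-m(J_1-J_2)t\big).
\]
For large $m$ we have $\rho\in(c,a]$ on $[0,\frac12)$, and $j$ lies between $J_1$ and $J_2$. The two halves together form a cycle with mean current $J$.

Where $\zeta=1$, we have $(\rho,j)=\sigma\,(r_1,J_1)+(1-\sigma)(r_2,J_2)$. Also, $L(\rho,j)$ is bounded independently of all these choices. We take $\zeta=1$ and $\sigma\in\{0,1\}$ outside sets of small measure. By \eqref{mix}, we can then achieve
\[
\Big\langle\int_0^{1/2}L(\rho,j)\,dx\Big\rangle\le\frac e2+\frac\gamma2 .
\]
With this cycle fixed, $D_\eps(\rho)\partial_x\rho\to0$ boundedly on $[0,\frac12)$ as $\eps\to0$. Therefore $\limsup_{\eps\to0}\Phi(J)\le I_0+\gamma/2$. Together with Step 1, this gives $\Phi(J)<U^{**}(J)$ for small $\eps$.
\end{proof}

\subsection{Some remarks on the drift}

\begin{rem}\label{constfield}
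Let $f=E\chi$ with $E$ constant, and suppose that all the maximum points of $\chi$ on the compact interval $S$ lie in $(b,a)$. Then $H(r,p)=p(p+E)\chi(r)$. If $p(p+E)>0$, the set $\cJ_p$ consists of the single point $(E+2p)\max\chi$. So Theorem \ref{crit} gives $\Phi(J)=U(J)$ whenever $|J|>|E|\max\chi$, for every $D$ and with no concavity assumption on $\chi$.
\end{rem}

\begin{rem}
The drift in a counterexample need not have narrow peaks as in Lemma \ref{exist}. Let $S$ be compact and $f(r)=vr$ with $v\ne0$, which describes a gas carried by a uniform flow. Suppose that a line of slope $k\ne0$ lies above the graph of $\chi$ and touches it at exactly two points $r_1,r_2\in(b,a)$. For $p=-v/k$ we have $H(r,p)=p^2(\chi(r)-kr)$, so $\M_p=\{r_1,r_2\}$. The two elements of $\cJ_p$ differ by $|v(r_1-r_2)|\neq0$. By Theorem \ref{crit}, at each current strictly between them the convexified principle fails for a suitable diffusivity.
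\end{rem}

\appendix
\section{An auxiliary identity}

The variables $w_i$ below, and the integration by parts along a single bond, are standard in relative entropy computations; see for instance \cite{JM}. We iterate the latter to obtain an exact formula.

\begin{lemma}\label{product}
Let $\rho_0,\dots,\rho_N\in(0,1)$, and let $\nu$ be the product measure on $\{0,1\}^{N-1}$ with means $\rho_1,\dots,\rho_{N-1}$. Set $w_0=w_N=0$ and
\[
w_i=\frac{\eta_i-\rho_i}{\rho_i(1-\rho_i)}\quad(1\le i\le N-1),\qquad \Gamma_{k,i}=\prod_{l=k+2}^{i}\big(1-(\rho_l-\rho_{l-1})w_l\big)\quad(0\le k<i\le N),
\]
where an empty product equals one. Then, for every function $u$ and every $1\le i\le N$,
\[
\nu(w_iu)=\sum_{k=0}^{i-1}\nu(\Gamma_{k,i}\nabla_ku),
\]
with $\nabla_k$ as in the proof of Proposition \ref{lower}.
\end{lemma}

\begin{proof}
For $0\le k\le N-1$, let
\[
g_k=w_{k+1}-w_k+(\rho_{k+1}-\rho_k)w_kw_{k+1}.
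\]
Since $\eta_i/\rho_i=1+(1-\rho_i)w_i$ and $(1-\eta_i)/(1-\rho_i)=1-\rho_iw_i$, for $1\le k\le N-2$ we have
\[
g_k=\frac{(1-\eta_k)\eta_{k+1}}{(1-\rho_k)\rho_{k+1}}-\frac{\eta_k(1-\eta_{k+1})}{\rho_k(1-\rho_{k+1})}.
\]
At the boundary, $g_0=w_1$ and $g_{N-1}=-w_{N-1}$. In all cases it follows that
\begin{equation}\label{ibp}
\nu(G\,g_k\,u)=\nu(G\,\nabla_ku)\qquad\text{if $G$ does not depend on $\eta_k,\eta_{k+1}$.}
\end{equation}
The definition of $g_{i-1}$ can be written as $w_i=g_{i-1}+w_{i-1}\big(1-(\rho_i-\rho_{i-1})w_i\big)$. By induction, starting from $w_0=0$, we get
\[
w_i=\sum_{k=0}^{i-1}g_k\,\Gamma_{k,i}.
\]
The function $\Gamma_{k,i}$ depends only on the sites $l\ge k+2$, so \eqref{ibp} applies to each term.
\end{proof}

\end{document}
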